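\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ze}{\varepsilon}
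\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{\bf $\Z_2^n$-Supergeometry with Singularities\\ The Range of the Morphism Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fundamental theorem of Covolo, Grabowski and Poncin identifies a morphism from a $\Z_2^n$-supermanifold to a $\Z_2^n$-superdomain with the pullbacks of the coordinates. We allow the source to be any space that is locally defined by finitely many smooth equations, and we determine exactly when the theorem holds. It does so if and only if the equations satisfy a \L ojasiewicz inequality on the base and each of their formal relations of degree zero is the Taylor series of a smooth relation. These conditions hold for all analytic equations. They also hold for some non-closed ideals, for which functions are not determined by their jets and polynomial approximation fails. Already for $n=0$, the criterion is strictly weaker than the known sufficient condition for algebra morphisms to be smooth.
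\end{abstract}

\noindent{\bf MSC 2020}: 58A50, 58A40, 46E25, 26E10, 13F25

\tableofcontents

\section{Introduction}

A map to a coordinate domain ought to be the same thing as a list of functions, one for each coordinate. For ringed spaces this needs a proof, since a pullback is only required to respect sums, products and real constants. The result is classical for supermanifolds \cite{Lei80}. For $\Z_2^n$-supermanifolds, whose formal variables need not be nilpotent, it is the {\it fundamental theorem of $\Z_2^n$-morphisms} of Covolo, Grabowski and Poncin \cite[Theorem 6.8]{CGP14}, \cite{CGP16}. Bruce and Poncin later showed that pullbacks are continuous for the Fr\'echet topology \cite{BP18a}, and that morphisms correspond bijectively to graded morphisms of the algebras of global functions \cite{BP18b}. For the $\Z$-graded theory, see \cite{Vys22}. In all these results the source is a manifold.\medskip

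Intersections, fibres and critical loci are usually not manifolds, although they are defined by finitely many equations. For singular sources the theorem can fail. This happens already for $n=0$, where Reichard found non-differentiable morphisms between differentiable spaces \cite{Rei75}. One can exclude such morphisms by definition, as in the theory of $\Ci$-schemes \cite{Joy19} and its super version \cite{ORT26}. Our question is when they exist at all.\medskip

The strongest earlier answer that we know of is a sufficient condition for $n=0$. An algebra morphism from a $\Ci$-ring to $\Ci(U)/I$ is smooth if the ideal $I$ is {\it closed} \cite{NS03}, \cite{Bor11}; Borisov proves this for morphisms into any $\Ci$-ring whose elements are determined by their jets at points. The mechanism is the same as in \cite{CGP14}: two pullbacks that agree on polynomials have the same jets everywhere.\medskip

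We give a {\bf necessary and sufficient} condition, for every $n\ge0$. Let the source be locally the zero locus of homogeneous $\Z_2^n$-functions $f_1,\dots,f_r$, with underlying set $Z$. Theorem \ref{Main} states that the fundamental theorem holds for this source if and only if
\begin{itemize}
\item the base projections $\ze f_i$ satisfy, locally, an inequality $\sum_i|\ze f_i|\ge c\,\dist(-,Z)^a$, and
\item every formal relation of degree zero between the $f_i$ is the Taylor series of a smooth relation.
\end{itemize}
Both properties are familiar from the theory of ideals of smooth functions, where they arise as consequences of closedness \cite{Tou72}. Together they are strictly weaker than closedness. For instance, let $x$ have degree $(0,0)$, let $\vartheta$ have degree $(1,1)$, and put $w=e^{-1/x^2}$. The theorem fails for the equation $\vartheta^2+w=0$ and for the equation $\vartheta^2w=0$. It holds for $\vartheta^2(\vartheta^2+w)=0$, although this space carries a nonzero function all of whose jets vanish at all points.\medskip

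Jets at single points are therefore not enough, and we use {\it bounded sequences of jets} instead. Under the two conditions, a function of degree zero belongs to the ideal as soon as its jets do so with locally bounded coefficients. This division theorem is in the spirit of Whitney's spectral theorem \cite{Whi48}, but it describes the ideal itself rather than its closure. A Baire category argument then controls algebra morphisms along sequences of jets.\medskip

Section \ref{Spaces} introduces the spaces and the two conditions, and Section \ref{Examples} illustrates them. The division theorem is proved in Section \ref{Division}. Section \ref{Morphisms} contains the main theorem, its proof, and an example showing that the criterion breaks down for infinitely many equations. The auxiliary results on valuation rings and on derivations of sequence algebras do not involve the grading and are placed in the appendix, Section \ref{Appendix}.\medskip

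For the theorems of Borel and \L ojasiewicz we refer to \cite{Mal66}, \cite{Tou72}, and for commutative algebra to \cite{Bou}.

\section{$\Z_2^n$-superspaces}\label{Spaces}

\subsection{Definitions}

We use the terminology of \cite{CGP14}. A $\Z_2^n$-superdomain is an open set $U\subset\R^p$ with the sheaf $\cO=\Ci_U[[\xi^1,\dots,\xi^q]]$, where the $\xi^a$ have nonzero degrees in $\Z_2^n$ and
$$\xi^a\xi^b=(-1)^{\langle\deg\xi^a,\deg\xi^b\rangle}\xi^b\xi^a\;.$$
The part of degree $\gamma$ is $\cO^\gamma$, and $\ze:\cO\to\Ci_U$ is the base projection. Base spaces are Hausdorff and second-countable, and algebra morphisms are unital and $\R$-linear. A {\it morphism} of spaces is a morphism of locally $\Z_2^n$-ringed spaces. Its pullbacks are degree-preserving algebra morphisms, with no continuity requirement.\medskip

A sheaf $\cI\subset\cO$ of homogeneous ideals defines the locally $\Z_2^n$-ringed space
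$$\cZ(\cI)=(Z,\cA)\;,\qquad Z=\{x\in U:\cI_x\ne\cO_x\}\;,\qquad \cA=(\cO/\cI)|_Z\;.$$
Partitions of unity show that $\cA(Z)=\cO(U)/\cI(U)$. The stalks have residue field $\R$, so a section $s$ has a value $\ze s(x)$ at each point, and morphisms respect these values. If $\cI$ is generated by a finite system $f=(f_1,\dots,f_r)$ of homogeneous elements of $\cO(U)$, we write $\cZ(f)$. In this case $Z$ is the common zero set of the $\ze f_i$.

\begin{definition}
A {\it finitely presented $\Z_2^n$-superspace} is a locally $\Z_2^n$-ringed space $\cX=(X,\cA)$ that is locally isomorphic to spaces $\cZ(f)$. An isomorphism of an open subspace of $\cX$ with some $\cZ(f)$ is called a {\it presentation}.
\end{definition}

\subsection{Relations and admissibility}

Let $\tau=(\tau^1,\dots,\tau^e)$ be the squares of the even formal variables. They have degree zero. Each $\cO^\gamma$ is a free module over the commutative sheaf $\cS=\Ci_U[[\tau]]$, with the square-free monomials of degree $\gamma$ as a finite basis. The same holds for $\cE=\bigoplus_i\cO^{\deg f_i}$. The map
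$$\cE\to\cO^0\;,\qquad u\mapsto fu=\sum_if_iu_i\;,$$
is thus given by a matrix over $\cS(U)$, and its image is $\cI^0$. A section $b$ of $\cE$ with $fb=0$ is a {\it relation}.\medskip

Write $T_y$ for the Taylor expansion at $y\in U$, in the variables $z=x-y$. It maps $\cO^0(U)$ and $\cE(U)$ to finite free $\R[[z,\tau]]$-modules $\widehat\cO^0$ and $\widehat\cE$, and it is onto by Borel's theorem. A section is {\it flat} at $y$ if its Taylor series vanishes. A {\it formal relation} at $y$ is an element $\hat u\in\widehat\cE$ with $(T_yf)\hat u=0$.

\begin{definition}
The system $f$, or the corresponding presentation, is {\it admissible} if the following hold at every $x\in Z$.
\begin{itemize}
\item[(L)] There are $c,a>0$ such that $\sum_i|\ze f_i(y)|\ge c\,\dist(y,Z)^a$ for all $y$ near $x$.
\item[(R)] Every formal relation at $x$ is the Taylor series of a relation defined near $x$.
\end{itemize}
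\end{definition}

Admissibility passes to open subsets. A cutoff function makes the relation in (R) global. Note also that (R) is automatic at points outside $Z$. Indeed, some $f_i$ is invertible there, so we can lift the other components of a formal relation arbitrarily and solve for the $i$-th one.

\subsection{Jets}

For a section $u$ of $\cS$, $\cO^0$ or $\cE$, let $|u|_{y,m}$ be the largest absolute value of a coefficient of order $\le m$ in $(z,\tau)$ of the components of $T_yu$. For a compact set $C\subset U$, put $\|u\|_{C,m}=\sup_{y\in C}|u|_{y,m}$. The sections supported in $C$ form a complete space for this family of norms and seminorms.

We call $u$ a {\it polynomial of degree $\le m$} if its components are polynomials of degree $\le m$ in $(x,\tau)$. Such a polynomial has an arbitrary $m$-jet at a given $y\in C$, and it satisfies $\|u\|_{C,m+1}\le c\,|u|_{y,m}$. Here and below, $c$ denotes constants that do not depend on the variable points, scales and sections.\medskip

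If the segment $[y,y']$ lies in $C$ and has length at most $\sigma\le1$, Taylor's formula gives
\begin{equation}\label{Taylor}
|u|_{y',j}\le c\,\big(|u|_{y,m}+\sigma^{m+1-j}\|u\|_{C,m+1}\big)\qquad(0\le j\le m)\;.
\end{equation}
By rescaling a periodic partition of unity of $\R^p$, we obtain for each $\sigma\le1$ a {\it $\sigma$-partition} $(\varphi_i)$. Its supports have diameter at most $\sigma$, their overlap is bounded independently of $\sigma$, and
\begin{equation}\label{Leibniz}
|\varphi_iu|_{y,m}\le c\sum_{j=0}^m\sigma^{j-m}|u|_{y,j}\;.
\end{equation}

\section{Examples}\label{Examples}

\begin{example}
The empty system is admissible. So every $\Z_2^n$-supermanifold is covered by admissible presentations.
\end{example}

\begin{example}
Suppose that the $f_i$ are polynomials in $\xi$ with real analytic coefficients. Then (L) is the inequality of \L ojasiewicz for analytic functions. The matrix of $f$ at a point has entries in the Noetherian ring $\R\{z\}[\tau]$, over which its completion $\R[[z,\tau]]$ is flat. Every formal relation is therefore a formal linear combination of analytic relations. Lifting the coefficients by Borel's theorem gives (R). Hence $f$ is admissible, whatever its singularities.
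\end{example}

\begin{example}
For a single equation $f$ of degree zero, (R) holds if no $T_xf$ is a zero divisor of $\widehat\cO^0$, since there are then no nonzero formal relations. In particular, for $n=0$, a nowhere flat function is admissible if and only if it satisfies (L). This applies to $y(y^2+e^{-1/x^2})$ on $\R^2$, which generates a classical non-closed \L ojasiewicz ideal; see \cite[Chapter V]{Tou72}.
\end{example}

\begin{example}\label{Three}
Let $n=2$ and $U=\R$, with one formal variable $\vartheta$ of degree $(1,1)$. Put $\tau=\vartheta^2$ and $w=e^{-1/x^2}$, so that $\cO^0=\Ci_\R[[\tau]]$.
\begin{enumerate}
\item For $f=\tau+w$ we have $Z=\{0\}$. Condition (R) holds and (L) fails.
\item For $f=\tau w$ we have $Z=\R$, so (L) holds. The only relation is $0$, whereas $1$ is a formal relation at the origin. So (R) fails.
\item For $f=\tau(\tau+w)$ both conditions hold. Consider $g=\tau w$. Its germ lies in $\cI_x$ for $x\neq0$, and it is divisible by every power of $x$ at the origin. However, $g=fu$ would force $u=1-\tau/w+\cdots$ for $x\ne0$, which does not extend to $0$. Thus $g$ defines a nonzero section of $\cA$ that lies in every power of the maximal ideal of every stalk.
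\end{enumerate}
The two conditions are therefore independent, and admissibility does not imply that sections are determined by their jets.
\end{example}

\section{Division by admissible systems}\label{Division}

\subsection{Approximate relations}

Condition (R) concerns one point at a time. We first show that it implies a uniform statement. Deriving uniform approximation results from an ultraproduct is a method of \cite{BDLD79}, and the fraction field of the ring $\Lambda$ below is Robinson's field of asymptotic numbers \cite{LR75}.

\begin{lem}\label{Pointwise}
Assume {\rm(R)}. For every compact $C\subset U$ and every $m\ge0$ there is $N>m$ with the following property. If $y\in C$, $0<\rho\le1/N$, and $u\in\cE(U)$ satisfies
$$|u|_{y,N}\le1\;,\qquad|fu|_{y,N}\le\rho^N\;,$$
then there is a relation $b\in\cE(U)$ with
$$\|b\|_{C,m+1}\le\rho^{-1}\;,\qquad|u-b|_{y,m}\le\rho^{2m+1}\;.$$
\end{lem}

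\begin{proof}
Suppose that $(y_k,\rho_k,u_k)$ is a counterexample for $N=k$, for every $k>m$. Fix a free ultrafilter $\omega$ on the indices and let $x=\lim_\omega y_k$. Since $\R[[z,\tau]]$ is Noetherian, (R) provides finitely many relations in $\cE(U)$ whose Taylor series generate the formal relations at $x$. Let $B$ be the matrix with these columns.

Let $\Lambda$ be the algebra of bounded real sequences, modulo the sequences $(a_k)$ such that $\{k:|a_k|\le\rho_k^M\}\in\omega$ for every $M$. This is a domain, and of any two of its elements one divides the other. So $\Lambda$ is a valuation ring, with residue map $\lim_\omega:\Lambda\to\R$. The class $\rho$ of $(\rho_k)$ is a nonzero non-unit, and each nonzero element divides a power of $\rho$. Hence $\fr=\sqrt{\rho\Lambda}$ is a prime of height one. Every element outside $\fr$ divides $\rho^{1/2}$, so that
\begin{equation}\label{Denominator}
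\rho^{1/2}\Lambda_\fr\subset\Lambda\;.
\end{equation}

The Taylor coefficients of $f$, $B$ and $u_k$ at $y_k$ form bounded sequences. They define matrices $f,B$ and a vector $u$ over $\Lambda[[z,\tau]]$, with $fB=0$ and $fu=0$. The residues of these matrices are $T_xf$ and $T_xB$, so $\ker f=\im B$ over $\R[[z,\tau]]$. Proposition \ref{Exact}(a), applied to $\Lambda/\fr$, gives $\ker f=\im B$ over $\kappa[[z,\tau]]$, where $\kappa$ is the residue field of $\Lambda_\fr$. The completion $\Lambda'$ of $\Lambda_\fr$ is a complete valuation ring of rank one with residue field $\kappa$. By Proposition \ref{Exact}(b), $u$ lies in the image of $B$ over $\Lambda'[[z,\tau]]$.

Truncate a preimage and approximate its coefficients. We get a vector $v$ of polynomials of degree $\le m$ over $\Lambda_\fr$ such that the coefficients of order $\le m$ of $u-Bv$ lie in $\rho^{2m+2}\Lambda_\fr$. By (\ref{Denominator}), there are then vectors $v_k$ of real polynomials of degree $\le m$ such that, on a set belonging to $\omega$,
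$$|v_k|_{y_k,m}=O(\rho_k^{-1/2})\;,\qquad|u_k-Bv_k|_{y_k,m}=O(\rho_k^{2m+3/2})\;.$$
For large $k$ in this set, the relation $Bv_k$ satisfies both required inequalities. This contradicts the choice of $(y_k,\rho_k,u_k)$.
\end{proof}

\begin{lem}\label{Global}
Assume {\rm(R)}, and let $C,m,N$ be as in Lemma \ref{Pointwise}. Let $C'$ be a compact subset of the interior of $C$. There are $c,\rho_0>0$ with the following property. If $0<\rho\le\rho_0$ and $u\in\cE(U)$ is supported in $C'$, with $\|u\|_{C,N}\le1$ and $\|fu\|_{C,N}\le\rho^N$, then $\|u-b\|_{C,m}\le c\rho$ for some relation $b$ supported in $C$.
\end{lem}

\begin{proof}
Take a $\sigma$-partition with $\sigma=\rho^2$, and keep the $\varphi_i$ whose support contains a point $y_i\in C'$. Let $b_i$ be the relation given by Lemma \ref{Pointwise} at $y_i$. For $y\in\supp\varphi_i$ and $j\le m$, Equation (\ref{Taylor}) yields
$$|u-b_i|_{y,j}\le c\,(\rho^{2m+1}+\sigma^{m+1-j}\rho^{-1})\le2c\,\rho\,\sigma^{m-j}\;.$$
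Put $b=\sum_i\varphi_ib_i$. Then $u-b=\sum_i\varphi_i(u-b_i)$, and (\ref{Leibniz}) gives the estimate.
\end{proof}

\subsection{Division theorem}

For $g\in\cO^0(U)$, the size of the smallest solution of $fu=g$ to order $m$ at $y$ is
$$\beta_m(g,y)=\inf\big\{|u|_{y,m}:\ u\in\cE(U),\ |g-fu|_{y,m}=0\big\}\in[0,\infty]\;.$$
When finite, this infimum is attained by a polynomial of degree $\le m$.

\begin{thm}[Division theorem]\label{DivThm}
Let $f$ be admissible. A function $g\in\cO^0(U)$ belongs to $\cI(U)$ if and only if, for every $m$, the function $\beta_m(g,-)$ is bounded on each compact subset of $Z$.
\end{thm}

\begin{proof}
The condition is clearly necessary. For the converse, we may assume that $Z\neq\emptyset$. The conclusion is local, and the hypothesis survives multiplication by a cutoff function, so we may also assume that $g$ has compact support. Choose a compact neighborhood $C'$ of $\supp g$ and a compact neighborhood $C\subset U$ of $C'$.\medskip

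1. Approximate solutions. Let $G$ be the sum of the squares of those $f_i$ that have degree zero. On $U\setminus Z$, define $u^\circ$ by $u^\circ_i=gf_i/G$ if $\deg f_i=0$, and $u^\circ_i=0$ otherwise. Then $fu^\circ=g$. Each Taylor coefficient of $1/G$ is a smooth function divided by a power of $\ze G$. So (L) gives exponents $a_m\ge0$ such that
$$|u^\circ|_{y,m}\le c\,\sigma^{-a_m}\qquad\text{if }y\in C,\ \ \dist(y,Z)\ge\sigma,\ \ 0<\sigma\le1\;.$$

Fix $N$. For small $\sigma$, consider the members $\varphi_i$ of a $\sigma$-partition whose support meets $\supp g$. If $\dist(\supp\varphi_i,Z)\ge\sigma$, put $u^{(i)}=u^\circ$. Otherwise choose $y_i\in Z\cap C$ within $2\sigma$ of every point of $\supp\varphi_i$, and let $u^{(i)}$ be a polynomial of degree $\le N$ that realizes $\beta_N(g,y_i)$. By hypothesis, these polynomials are bounded independently of $i$ and $\sigma$.

The section $u_{N,\sigma}=\sum_i\varphi_iu^{(i)}$ is supported in $C'$, and $g-fu_{N,\sigma}=\sum_i\varphi_i(g-fu^{(i)})$. Equations (\ref{Taylor}) and (\ref{Leibniz}) give a constant $c_N$ such that, for $m\le N$,
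$$\|u_{N,\sigma}\|_{C,m}\le c_N\,\sigma^{-a_m-m}\;,\qquad\|g-fu_{N,\sigma}\|_{C,m}\le c_N\,\sigma^{N+1-m}\;.$$
For large $\ell$, choose $N(\ell)\to\infty$ so slowly that $c_{N(\ell)}\le2^\ell$, and put $u_\ell=u_{N(\ell),2^{-\ell}}$. For each fixed $m$, the numbers $\|u_\ell\|_{C,m}$ grow at most like a power of $2^\ell$, while $\|g-fu_\ell\|_{C,m}$ decreases faster than every power of $2^{-\ell}$.\medskip

2. Correction by relations. Put $w_\ell=u_{\ell+1}-u_\ell$. Fix $m$, take $N$ from Lemma \ref{Global}, and choose $A>0$ such that $\|w_\ell\|_{C,N}\le2^{A\ell}$ for large $\ell$. For large $\ell$, that lemma applies to $2^{-A\ell}w_\ell$ with $\rho=2^{-(A+2)\ell}$. It provides relations $b_{\ell,m}$, supported in $C$, with
$$\|w_\ell-b_{\ell,m}\|_{C,m}\le2^{-\ell}\qquad(\ell\ge\ell_m)\;.$$
Choose $m(\ell)\to\infty$ with $\ell\ge\ell_{m(\ell)}$ for all $\ell\ge\ell_0$. The series
$$u=u_{\ell_0}+\sum_{\ell\ge\ell_0}\big(w_\ell-b_{\ell,m(\ell)}\big)$$
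converges for every $\|-\|_{C,m}$. Its partial sums are mapped by $f$ to the functions $fu_\ell$, which tend to $g$. Hence $fu=g$.
\end{proof}

\section{Morphisms of $\Z_2^n$-superspaces}\label{Morphisms}

\subsection{Statement}

Let $\cV=(V,\Ci_V[[\eta^1,\dots,\eta^{q'}]])$ be a $\Z_2^n$-superdomain, with coordinates $t^1,\dots,t^{p'}$ on $V$. For a morphism $\Psi=(\psi,\psi^*):\cX\to\cV$, the sections $s^j=\psi^*t^j$ and $\zeta^b=\psi^*\eta^b$ satisfy
\begin{equation}\label{Data}
s^j\in\cA^0(X)\;,\qquad\zeta^b\in\cA^{\deg\eta^b}(X)\;,\qquad(\ze s^1,\dots,\ze s^{p'})(X)\subset V\;.
\end{equation}
We regard the line $\R$, with coordinate $t$, as a superdomain without formal variables.

\begin{thm}[Fundamental theorem for singular sources]\label{Main}
Let $n\ge0$ and let $\cX$ be a finitely presented $\Z_2^n$-superspace. The following are equivalent.
\begin{itemize}
\item[\rm(i)] For every $\Z_2^n$-superdomain $\cV$ and all sections $(s^j,\zeta^b)$ satisfying {\rm(\ref{Data})}, there is exactly one morphism $\Psi:\cX\to\cV$ with $\psi^*t^j=s^j$ and $\psi^*\eta^b=\zeta^b$.
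\item[\rm(ii)] Two morphisms $\cX\to\R$ with the same pullback of $t$ are equal.
\item[\rm(iii)] Every presentation of an open subspace of $\cX$ is admissible.
\item[\rm(iv)] $\cX$ is covered by admissible presentations.
\end{itemize}
\end{thm}

The next two subsections prepare the implications (ii)$\,\Rightarrow\,$(iii) and (iv)$\,\Rightarrow\,$(i). In both, $\chi$ denotes a smooth function on a Euclidean space that equals $1$ near the origin and is supported in the ball of radius $1/4$.

\subsection{Morphisms that are not determined by coordinates}

Fix a presentation $\cZ(f)$ of an open subspace of $\cX$. A compactly supported function $h\in\Ci(U)$ defines a morphism $\Psi_h:\cX\to\R$. Its pullback is $F\mapsto F\circ h$ on $Z$, and $F\mapsto F(0)$ on the complement in $X$ of the compact set $Z\cap\supp h$.\medskip

The first construction follows the idea of \cite{Rei75}. It uses the fact that the Taylor map from smooth germs at $0\in\R$ to $\R[[t]]$ has a right inverse $S$ which is an algebra morphism \cite[Theorem 2]{Shi76}; see also \cite{Rei75}, \cite{vdP77}. The germ $S(t)$ is a local diffeomorphism with Taylor series $t$. After composing with its inverse, we may assume that $S(t)=t$.

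\begin{prop}\label{NecL}
If {\rm(L)} fails, then so does {\rm(ii)}.
\end{prop}

\begin{proof}
There are points $y_k\to x\in Z$ such that $d_k=\dist(y_k,Z)$ satisfies
$$\sum_i|\ze f_i(y_k)|<d_k^{\,k^2+1}\;.$$
We choose them so close to $x$ that $d_1<1$, that $d_{k+1}\le d_k/4$, and that the balls $B(y_k,d_k/2)$ lie in a fixed compact subset of $U$. These balls are disjoint and miss $Z$. Put $t_k=d_k^{\,k}$ and
$$h(y)=\sum_kt_k\,\chi\Big(\frac{y-y_k}{d_k}\Big)\;,\qquad F(t)=\sum_kt_k^{\,k}\,\chi\Big(\frac{t-t_k}{t_k}\Big)\;.$$
Both series converge uniformly with all derivatives. The function $h$ vanishes on $Z$, the function $F$ is flat at $0$, and $F(h(y_k))=d_k^{\,k^2}$. The base projection of a germ in $\cI_x$ is $O(\sum_i|\ze f_i|)$, so $F\circ h\notin\cI_x$. Thus $\psi_h^*F\ne0$.

The base map of $\Psi_h$ is constantly $0$, so $\psi_h^*$ amounts to an algebra morphism from germs at $0$ to $\cA^0(X)$. The composite $\psi_h^*\circ S\circ T_0$ defines a second morphism $\cX\to\R$. It has the same pullback of $t$, but it sends $F$ to $0$.
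\end{proof}

The second construction uses a derivation with values in a divisible module, a standard device in the theory of automatic continuity \cite{Dal00}. It does not require finite presentation.

\begin{lem}\label{Divisible}
Let $\Psi:\cX\to\R$ be a morphism, let $h=\psi^*t$, and let $\psi(x)=0$. Suppose that $e_1,e_2,\ldots\in\cA^0(X)$ are supported in $\{x\}$ and satisfy
$$e_1\ne0\;,\qquad he_1=0\;,\qquad he_{i+1}=e_i\;.$$
Then there is a morphism different from $\Psi$ that pulls $t$ back to $h$.
\end{lem}

\begin{proof}
Define $\iota:\R((t))\to\cA^0(X)$ by $\iota(\sum_ia_it^i)=\sum_{i\ge1}a_{-i}e_i$. Since $h^ie_i=0$, Taylor's formula shows that $\psi^*F\cdot\iota(P)=\iota(T_0F\cdot P)$ for $F$ defined near $0$. Moreover $e_ie_j=e_{i+j}h^je_j=0$, so the image of $\iota$ has square zero.

The series $\exp t$ is transcendental over $\R(t)$. Derivations extend to all field extensions in characteristic zero, so $\R((t))$ has an $\R(t)$-linear derivation $\delta$ with $\delta(\exp t)=t^{-1}$. For $W\subset\R$ open and $F\in\Ci(W)$, put
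$$\tilde\psi^*F=\psi^*F+\iota(\delta\,T_0F)\quad\text{if }0\in W\;,\qquad\tilde\psi^*F=\psi^*F\quad\text{if }0\notin W\;.$$
The two properties of $\iota$ make these maps algebra morphisms. They commute with restrictions because the $e_i$ are supported at $x$, and they respect maximal ideals because the $e_i$ are nilpotent. Finally, $\tilde\psi^*t=h$ and $\tilde\psi^*\exp-\psi^*\exp=e_1\neq0$.
\end{proof}

\begin{prop}\label{NecR}
If {\rm(R)} fails, then so does {\rm(ii)}.
\end{prop}

\begin{proof}
Suppose that (R) fails at $x\in Z$. By Borel's theorem, the Taylor series of relations at $x$ form a submodule $H\subset\widehat\cE$, and there is $u\in\cE(U)$ such that $g=fu$ is flat at $x$ but $T_xu\notin H$. Let $h\in\Ci(U)$ have compact support and equal $|z|^2$ near $x$. By flatness, all quotients $g/h^j$ are germs in $\cO_x^0$.

If $g/h^j=fu'$, then $u-h^ju'$ is a relation, so $T_xu\in H+|z|^{2j}\widehat\cE$. By Krull's intersection theorem, this cannot happen for all $j$. Let $j\ge1$ be minimal with $g/h^j\notin\cI_x$, and let $e_i$ be the class of $g/h^{j+i-1}$ in $\cA_x^0$. Then $e_1\ne0$, $he_1=0$ and $he_{i+1}=e_i$. Since $h^ie_i=0$ and $h$ is invertible on a punctured neighborhood of $x$, each $e_i$ extends uniquely to a global section supported in $\{x\}$. Lemma \ref{Divisible} now applies to $\Psi_h$.
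\end{proof}

\subsection{Uniqueness of algebra morphisms}

\begin{prop}\label{Rigid}
Let $f$ be admissible and let $\cZ(f)=(Z,\cA)$. Two algebra morphisms $\phi_1,\phi_2:\Ci(\R^d)\to\cA^0(Z)$ that agree on the coordinates $t^1,\dots,t^d$ are equal.
\end{prop}

\begin{proof}
Let $h^j\in\cO^0(U)$ represent the common image of $t^j$. Fix $F\in\Ci(\R^d)$, and let $g\in\cO^0(U)$ represent $\phi_1F-\phi_2F$. Suppose that $g\notin\cI(U)$. By Theorem \ref{DivThm}, there are $m$ and a convergent sequence $y_k\to x$ in $Z$ such that
\begin{equation}\label{Blowup}
\beta_m(g,y_k)\to\infty\;,
\end{equation}
where infinite values are allowed. Put $a_k=\ze h(y_k)\in\R^d$. After a translation of the coordinates, we may assume that $\rho_k=|a_k|$ tends to $0$. Hadamard's lemma shows that
\begin{equation}\label{Values}
\ze(\phi_iF')(y_k)=F'(a_k)\qquad\text{for all }F'\in\Ci(\R^d)\;.
\end{equation}

Take $N$ from Lemma \ref{Pointwise}, for this $m$ and $C=\{x,y_1,y_2,\dots\}$. The jet algebra $J=\widehat\cO^0/(z,\tau)^{N+1}\widehat\cO^0$ is commutative, local and finite-dimensional. Its maximal ideal $\fn$ consists of the jets with value $0$. Choose an even integer $\nu$ with $\fn^\nu=0$.\medskip

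1. Bounded solutions with small error. Let $M\ge1$. Write $F$ as a polynomial plus $\sum_{|\alpha|=M+\nu}t^\alpha F_\alpha$, with smooth $F_\alpha$. Since $\phi_1$ and $\phi_2$ agree on polynomials, there are $u'\in\cE(U)$ and $g_\alpha\in\cO^0(U)$ with
$$g-fu'=\sum_{|\alpha|=M+\nu}h^\alpha g_\alpha\;.$$
The jet of $h^j$ at $y_k$ is $a_k^j$ plus a bounded element of $\fn$. As $\fn^\nu=0$, it follows that
\begin{equation}\label{Small}
|g-fu'|_{y_k,N}=O(\rho_k^M)\;.
\end{equation}
If $\rho_k=0$ for infinitely many $k$, this contradicts (\ref{Blowup}). So we may pass to a subsequence with $0<\rho_{k+1}\le\rho_k/4$.\medskip

2. An algebra of sequences of jets. Let $\ell^\infty$ be the algebra of bounded real sequences. Let $\fs\subset\ell^\infty$ be the ideal of sequences that are $O(\rho_k^M)$ for every $M$. Consider the algebra $\ell^\infty\otimes J$ of bounded sequences in $J$. Let $Q$ be its quotient by the ideal of those sequences whose $k$-th term is, for large $k$, the jet at $y_k$ of some $fu_k$, with $|u_k|_{y_k,N}$ bounded. Taking jets at the points $y_k$ defines an algebra morphism $\cA^0(Z)\to Q$. Let $\phi$ be its composite with either $\phi_1$ or $\phi_2$.

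Let $\lambda\in\fs$, and let $G=(G_k)$ be a bounded sequence in $\Ci(\R^d)$ with supports in $\{|t|\le1/2\}$. The series
$$[\lambda,G](t)=\sum_k\lambda_k\,G_k\Big(\frac{t-a_k}{\rho_k}\Big)$$
converges uniformly with all derivatives. Its terms have disjoint supports, so $[\lambda,G][\lambda',G']=[\lambda\lambda',GG']$. We claim that
\begin{equation}\label{Kill}
\phi[\lambda,G]=0
\end{equation}
if the $G_k$ are supported in $\{|t|\le1/4\}$ and their derivatives of order $<\nu$ vanish at $0$.

Indeed, Taylor's formula gives $G_k=\sum_{|\alpha|=\nu}t^\alpha G_{\alpha,k}$, with sequences $G_\alpha$ that are bounded in $\Ci(\R^d)$. Let $\gamma$ be a smooth function that equals $1$ on $\{|t|\le1/4\}$ and is supported in $\{|t|\le1/2\}$. With $\mu=\lambda^{1/(\nu+1)}\in\fs$, we have
$$[\lambda,G]=\sum_{|\alpha|=\nu}[\mu,\gamma G_\alpha]\,\prod_j[\mu,\gamma t^j]^{\alpha_j}\;.$$
Each $[\mu,\gamma t^j]$ vanishes at all the $a_k$, so $\phi$ maps it into $\fn Q$ by (\ref{Values}). Since $\fn^\nu=0$, this proves (\ref{Kill}).\medskip

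3. The morphism $\phi$ on the functions $[\lambda,\chi]$. By (\ref{Kill}), applied to $\chi^2-\chi$, the linear map $\lambda\mapsto\phi[\lambda,\chi]$ is multiplicative. Hence $\delta(\lambda)=\phi[\lambda,\chi]-\lambda$ satisfies
$$\delta(\lambda\lambda')=\lambda\,\delta(\lambda')+\lambda'\delta(\lambda)+\delta(\lambda)\delta(\lambda')\;.$$
By (\ref{Values}), $\delta$ takes values in $\fn Q$. Suppose that it takes values in $\fn^jQ$ for some $j\ge1$. It then induces an $\R$-linear derivation $\fs\to Q/\fn^{j+1}Q$.

The $\ell^\infty$-module $Q/\fn^{j+1}Q$ is the cokernel, on bounded sequences modulo finitely supported ones, of a bounded sequence of real matrices of fixed size. Apply the singular value decomposition to each matrix. Its orthogonal factors preserve boundedness, so this module is a finite direct sum of modules $L_w$ as in Section \ref{AppDer}. By Corollary \ref{DerIdeal} the derivation vanishes, that is, $\delta$ takes values in $\fn^{j+1}Q$. By induction,
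\begin{equation}\label{Standard}
\phi[\lambda,\chi]=\lambda\qquad(\lambda\in\fs)\;.
\end{equation}

4. Exact solutions of moderate size. Let $P_k(t)=\sum_\alpha p_{\alpha,k}t^\alpha$ be the Taylor polynomial of $F$ of order $\nu-1$ at $a_k$. The sequences $p_\alpha$ are bounded, and
$$[\lambda,\chi]\,F-\sum_\alpha[\lambda p_\alpha,\chi]\,t^\alpha=[\lambda,G]\;,\qquad G_k(t)=\chi(t)\,(F-P_k)(a_k+\rho_kt)\;.$$
Equations (\ref{Kill}) and (\ref{Standard}) give $\lambda\,\phi(F)=\sum_\alpha\lambda p_\alpha h^\alpha$ in $Q$. The right side is the same for $\phi_1$ and $\phi_2$. Therefore $\lambda g=0$ in $Q$ for every $\lambda\in\fs$.

It follows that there is an integer $M_0\ge1$ with $\beta_N(g,y_k)\le\rho_k^{-M_0}$ for large $k$. Otherwise we could find $k_1<k_2<\cdots$ with $\beta_N(g,y_{k_i})>\rho_{k_i}^{-i-1}$. The sequence given by $\lambda_{k_i}=\rho_{k_i}^{\,i}$, and by $0$ elsewhere, would then lie in $\fs$ and satisfy $\lambda g\neq0$. So for large $k$ there are sections $u_k$ with
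$$|g-fu_k|_{y_k,N}=0\;,\qquad|u_k|_{y_k,N}\le\rho_k^{-M_0}\;.$$

5. Comparison of the two solutions. Take $u'$ as in (\ref{Small}) with $M=N(M_0+1)$. Put $\sigma_k=\rho_k^{M_0+1}$ and $w_k=\sigma_k(u_k-u')$. For large $k$ we have $|w_k|_{y_k,N}\le1$ and $|fw_k|_{y_k,N}\le\sigma_k^N$. Lemma \ref{Pointwise} gives relations $b_k$ with $|w_k-b_k|_{y_k,m}\le\sigma_k$. The section
$$u_k-\sigma_k^{-1}b_k=u'+\sigma_k^{-1}(w_k-b_k)$$
solves $fu=g$ to order $m$ at $y_k$. Hence $\beta_m(g,y_k)\le\|u'\|_{C,m}+1$ for large $k$, which contradicts (\ref{Blowup}).
\end{proof}

\subsection{Proof of the fundamental theorem}

Statement (ii) is a special case of (i). Propositions \ref{NecL} and \ref{NecR} show that (ii) implies (iii), and (iii) implies (iv) by definition. Assume now (iv).\medskip

1. Uniqueness. Let $\Psi_1,\Psi_2$ be morphisms from an open subspace of $\cX$ to $\cV$, with the same coordinate pullbacks. Both base maps equal $(\ze s^1,\dots,\ze s^{p'})$. The pullbacks can be compared on stalks, so we may assume that the source is $\cZ(f)$ with $f$ admissible. Every germ of a function on $\cV$ comes from $\Ci(\R^{p'})[[\eta]]$, and it suffices to show that $\psi_1^*$ and $\psi_2^*$ agree on this algebra.

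Let $\tau'=(\tau'^1,\dots,\tau'^{e'})$ be the squares of the even $\eta^b$. By Borel's theorem with parameters, expansion in the last $e'$ variables is a surjective algebra morphism
$$\Ci(\R^{p'+e'})\to\Ci(\R^{p'})[[\tau']]\;.$$
Its composites with $\psi_1^*$ and $\psi_2^*$ send the coordinates to the same sections, namely the $s^j$ and the squares of the even $\zeta^b$. By Proposition \ref{Rigid}, $\psi_1^*$ and $\psi_2^*$ agree on $\Ci(\R^{p'})[[\tau']]$. As a module over this subalgebra, $\Ci(\R^{p'})[[\eta]]$ is generated by the finitely many square-free monomials in $\eta$. The two pullbacks agree on these as well, so they are equal.\medskip

2. Existence. Near a point of $X$, choose a presentation and lift $s^j,\zeta^b$ to functions of the same degrees on the ambient superdomain. After shrinking it, the base projections of the lifts of the $s^j$ define a map into $V$. Statement (i) is known when the source is a $\Z_2^n$-supermanifold \cite[Theorem 6.8]{CGP14}. It gives a morphism from the ambient superdomain to $\cV$, which we restrict to $\cZ(f)$. By uniqueness, these local morphisms agree on overlaps. They therefore glue to the required morphism, and Theorem \ref{Main} is proved.\qed

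\subsection{Consequences and scope}

The target may be singular too, with no condition on its equations. Write $F(s,\zeta)$ for the pullback of $F$ by the morphism in Theorem \ref{Main}(i).

\begin{cor}
Let $\cX$ be covered by admissible presentations, and let $F_1,\dots,F_l$ be homogeneous functions on $\cV$. The morphisms $\cX\to\cZ(F_1,\dots,F_l)$ correspond bijectively to the tuples {\rm(\ref{Data})} with $F_i(s,\zeta)=0$ for all $i$.
\end{cor}

\begin{proof}
A morphism to $\cV$ factors through the zero locus if and only if it pulls each $F_i$ back to $0$, and the factorization is unique.
\end{proof}

For $n=0$, we obtain the exact form, for finitely generated ideals, of the automatic smoothness results of \cite{NS03} and \cite{Bor11}.

\begin{cor}
Let $f_1,\dots,f_r\in\Ci(U)$ and $A=\Ci(U)/(f_1,\dots,f_r)$. Every algebra morphism from a $\Ci$-ring to $A$ is a morphism of $\Ci$-rings if and only if $f$ is admissible.
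\end{cor}

\begin{proof}
Let $f$ be admissible, let $\phi$ be such an algebra morphism, and let $a=(a_1,\dots,a_d)$ be a tuple in its source. The algebra morphisms $F\mapsto\phi(F(a))$ and $F\mapsto F(\phi(a))$ agree on the coordinates, so they are equal by Proposition \ref{Rigid}. If $f$ is not admissible, the proofs of Propositions \ref{NecL} and \ref{NecR} give two different algebra morphisms $\Ci(\R)\to A$ that agree on $t$. At most one of them is a morphism of $\Ci$-rings.
\end{proof}

\begin{remark}
The finiteness of the system of equations cannot be dropped. To compare with general ideals, note that for a finite system (R) is equivalent to the following property of $\cI$:
\begin{itemize}
\item[(R$'$)] if $x\in Z$ and $g\in\cI_x^0$ is flat at $x$, then $g/|z|^2\in\cI_x$.
\end{itemize}
Indeed, under (R) we can subtract a relation from $u$ in $g=fu$ so as to make $u$ flat, and then divide it by $|z|^2$. The converse was shown in the proof of Proposition \ref{NecR}.

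On the superdomain of Example \ref{Three}, let $\cI$ consist of the products $\tau e^{-1/x^4}G$, where $G$ is flat at the origin (there is no condition on $G$ over open sets that miss the origin). Then $Z=U$, so there is no \L ojasiewicz inequality to check, and (R$'$) holds. Put $h=e^{-1/x^2}$. The classes $e_i$ of the functions $\tau e^{-1/x^4}h^{1-i}$ satisfy the hypotheses of Lemma \ref{Divisible}. So the fundamental theorem fails for $\cZ(\cI)$. We do not know a comparable criterion for ideals that are not locally finitely generated.
\end{remark}

\section{Appendix}\label{Appendix}

\subsection{Exactness over valuation rings}

We use the formal Weierstrass theorem in the following form \cite{OM72}. Let the commutative ring $R$ be Hausdorff-complete for the $\mathfrak a$-adic topology. Let $\Delta=\sum_j\Delta_jT^j\in R[[T]]$, where $\Delta_j\in\mathfrak a$ for $j<\nu$ and $\Delta_\nu$ is invertible. Then $\Delta$ is the product of a unit and a monic polynomial $P\equiv T^\nu\bmod\mathfrak a$ of degree $\nu$, and $R[[T]]/(\Delta)\simeq R[T]/(P)$.\medskip

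Let $\Lambda$ be a valuation ring containing $\R$, with maximal ideal $\fm$, residue field $\kappa$ and fraction field $K$. For $a\in\fm$, the ideal $\fq=\bigcap_ja^j\Lambda$ is prime, and $a\notin\fq$ unless $a=0$. The $a$-adic completion of $\Lambda$ is a valuation ring that contains $\Lambda/\fq$ and has residue field $\kappa$. For $a\neq0$, it is the completion of $\Lambda/\fq$ for the valuation topology \cite[Chapter VI, \S5]{Bou}.\medskip

Put $z=(z_1,\dots,z_d)$ and consider a complex of finite free $\Lambda[[z]]$-modules
$$\sC:\quad F_2\stackrel{B}{\longrightarrow}F_1\stackrel{A}{\longrightarrow}F_0\;.$$
We say that $\sC$ is {\it exact over} a $\Lambda[[z]]$-algebra $R$ if $\ker A=\im B$ after extension of scalars to $R$.

\begin{prop}\label{Exact}
Suppose that $\sC$ is exact over $\kappa[[z]]$.
\begin{itemize}
\item[\rm(a)] Then $\sC$ is exact over $K[[z]]$.
\item[\rm(b)] If $\Lambda$ is $a$-adically Hausdorff-complete for every $a\in\fm$, in particular if it is complete of rank one, then $\sC$ is exact over $\Lambda[[z]]$.
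\end{itemize}
\end{prop}

\begin{proof}
1. Reduction to a hypersurface. Keep only a maximal set of rows of $A$ that are independent over $\kappa[[z]]$. This preserves the hypothesis, and exactness of the new complex over any $R$ implies that of the old one.

Localize $\Lambda[[z]]$ at the kernel of $\Lambda[[z]]\to\kappa[[z]]$. Over the residue field of this local ring, $A$ is onto and $\ker A=\im B$. By Nakayama's lemma, $A$ is onto over the local ring. Its kernel is then a direct summand, and by the same lemma $B$ maps onto it. Choosing splittings and clearing denominators, we get matrices $G,S$ over $\Lambda[[z]]$ and a series $\Delta$, nonzero in $\kappa[[z]]$, such that
\begin{equation}\label{Homotopy}
AG=\Delta\cdot\mathrm{id}\;,\qquad GA+BS=\Delta\cdot\mathrm{id}\;.
\end{equation}
If $\Delta$ is a unit, $\sC$ is exact over every $R$. This settles the case $d=0$, and we proceed by induction on $d$.

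Modulo $\Delta$, we have the complex
$$\sC':\quad F_2\oplus F_0\xrightarrow{(B,G)}F_1\stackrel{A}{\longrightarrow}F_0\;.$$
If $\Delta$ is not a zero divisor in $R$, then
\begin{equation}\label{Equiv}
\sC\text{ is exact over }R\quad\Longleftrightarrow\quad\sC'\text{ is exact over }R/(\Delta)\;.
\end{equation}
For the forward implication, $Au=\Delta w$ gives $u-Gw\in\ker A=\im B$. Conversely, let $Au=0$. Exactness of $\sC'$ and (\ref{Homotopy}) give
$$u=Bv+Gw+\Delta u'=B(v+Su')+G(w+Au')\;.$$
Applying $A$, we find $\Delta(w+Au')=0$, so $u\in\im B$.\medskip

2. Elimination of a variable. After a real linear change of variables, $\Delta(0,\dots,0,z_d)$ has an invertible coefficient. Let $\nu$ be the index of the first one. The earlier coefficients generate a principal ideal $a\Lambda\subset\fm$. Let $\widehat\Lambda$ be the $a$-adic completion of $\Lambda$, let $\widehat K$ be its fraction field, and put $z'=(z_1,\dots,z_{d-1})$. The Weierstrass theorem for $\widehat\Lambda[[z']]$ and $\mathfrak a=(a,z')$ gives
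$$\widehat\Lambda[[z]]/(\Delta)\simeq\widehat\Lambda[[z']][z_d]/(P)\;.$$
Over this ring, $\sC'$ is a complex of finite free $\widehat\Lambda[[z']]$-modules. Extending scalars to $\kappa[[z']]$ turns it into $\sC'$ over $\kappa[[z']][z_d]/(P)=\kappa[[z]]/(\Delta)$, which is exact by (\ref{Equiv}). So the induction hypothesis applies to it.

In case (b) we have $\widehat\Lambda=\Lambda$. Induction shows that $\sC'$ is exact over $\Lambda[[z]]/(\Delta)$, and (\ref{Equiv}) proves (b).\medskip

3. Proof of (a). By induction, $\sC'$ is exact over $\widehat K[[z']][z_d]/(P)$. The ring $\widehat K[[z]]$ is flat over the Noetherian ring $\widehat K[[z']][z_d]$, so $\sC'$ is exact over $\widehat K[[z]]/(\Delta)$. By (\ref{Equiv}), $\sC$ is exact over $\widehat K[[z]]$.

Let $\fq=\bigcap_ja^j\Lambda$, and let $\kappa'\subset\widehat K$ be the fraction field of $\Lambda/\fq$. Applying a $\kappa'$-linear projection $\widehat K\to\kappa'$ to all coefficients, we see that $\sC$ is exact over $\kappa'[[z]]$. If $a=0$, then $\kappa'=K$ and we are done.

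Otherwise replace $\Lambda$ by $\Lambda_\fq$, which has residue field $\kappa'$ and the same fraction field $K$. The hypothesis of the proposition and the identities (\ref{Homotopy}) still hold. Since $a$ has become a unit, $\nu$ has decreased. We repeat the argument with the same $\Delta$ and the same variables, and reach the case $a=0$ after finitely many steps.
\end{proof}

\subsection{Derivations of sequence algebras}\label{AppDer}

For $w\in\ell^\infty$, let $L_w$ be the quotient of $\ell^\infty$ by the ideal of sequences $v$ such that $|v_k|\le c\,|w_k|$ for some $c$ and all large $k$.

\begin{lem}\label{Baire}
Every $\R$-linear derivation $\partial:\ell^\infty\to L_w$ is zero.
\end{lem}

\begin{proof}
Suppose that $\partial q\neq0$, and let $v\in\ell^\infty$ represent it. There is an infinite set $E$ of indices along which $v_k\ne0$, $w_k/v_k\to0$, and $q_k$ converges. After subtracting a constant from $q$, we may assume that its limit along $E$ is $0$.

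Choose $r\in\ell^\infty$ whose set of cluster points along $E$ is $[0,1]$. If $v'$ represents $\partial r$, then $v'+v$ represents $\partial(r+q)$. Split $E$ into the indices with $|v_k'|\ge|v_k|/2$ and the others, for which $|v'_k+v_k|\ge|v_k|/2$. The cluster sets of $r$ along the two parts are closed and cover $[0,1]$, so one of them contains an open interval $D$. Along subsets of $E$, the sequences $r$ and $r+q$ have the same cluster points. We thus obtain $p\in\{r,r+q\}$, a representative $v^*$ of $\partial p$, and a set $E^*\subset E$ with the following properties: $|v_k^*|\ge|v_k|/2$ on $E^*$, and every point of $D$ is a cluster point of $p$ along $E^*$.

For each $j$, the set of $\theta\in D$ such that
$$|p_k-\theta|<(|v_k|/k)^{3/2}$$
for some $k\in E^*$ with $k\ge j$ is open and dense in $D$. By Baire's theorem, some $\theta$ satisfies this inequality for infinitely many $k\in E^*$. Put $e=(p-\theta)^{1/3}\in\ell^\infty$, so that $e_k^2\le|v_k|/k$ for these indices. Since $\partial p=3e^2\partial e$ and $\partial e$ has a bounded representative, we get along them
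$$v_k^*=O(e_k^2)+O(|w_k|)=o(|v_k|)\;.$$
This contradicts $|v_k^*|\ge|v_k|/2$.
\end{proof}

\begin{cor}\label{DerIdeal}
Let $\fs\subset\ell^\infty$ be an ideal that is stable under cube roots. Every $\R$-linear derivation $\delta:\fs\to L_w$ is zero.
\end{cor}

\begin{proof}
For $a\in\fs$ and $q\in\ell^\infty$, put $\partial_a(q)=\delta(qa)-q\,\delta(a)$. For $a,b\in\fs$ and $q,q'\in\ell^\infty$, we have
$$\partial_{ab}(q)=b\,\partial_a(q)\;,\qquad\partial_a(qq')=\partial_{q'a}(q)+q\,\partial_a(q')\;.$$
The first identity gives $\partial_{q'a^2}=q'a\,\partial_a=q'\partial_{a^2}$. The second then shows that $\partial_{a^2}$ is an $\R$-linear derivation of $\ell^\infty$, so it vanishes by Lemma \ref{Baire}. Consequently $\delta(a^3)=3a^2\delta(a)=3\,\partial_{a^2}(a)=0$. Every element of $\fs$ is the cube of an element of $\fs$, so $\delta=0$.
\end{proof}

\end{document}
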